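\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\title{Counting unlabelled connected graphs by vertices and edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic number of connected graphs with $n$ vertices and $m$ edges, counted up to isomorphism, uniformly for $n<m\le n+n\log n$. This is the unlabelled counterpart of the formula of Bender, Canfield and McKay. It covers the whole range between graphs with boundedly many cycles and the dense graphs counted by Wright in 1971. The proof treats the fixed points of an automorphism as fertile individuals and the other vertices as barren ones, as in a sesqui-type branching process. We also locate the threshold at which automorphisms stop affecting the count, and find the limit law of the group that they induce on the $2$-core.
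\end{abstract}

\section{Introduction}

The objects counted in this paper are finite, simple, connected graphs. Let $c(n,m)$ be the number of such graphs with vertex set $\{1,\dots,n\}$ and $m$ edges, and let $u(n,m)$ be the number of their isomorphism classes. We study $u(n,m)$ through automorphisms, using the following terms.

\begin{definition}
The \emph{excess} of a graph is its number of edges minus its number of vertices. The \emph{core} of a connected graph of non-negative excess is what remains after repeatedly deleting vertices of degree one. A \emph{symmetry} is a pair $(G,\alpha)$, where $G$ is a connected graph and $\alpha$ is an automorphism of $G$. It is \emph{reduced} if $\alpha$ moves no vertex of degree one.
\end{definition}

The labelled problem is solved. After work of Wright~\cite{W77} on small excess, Bender, Canfield and McKay~\cite{BCM} found an asymptotic formula for $c(n,m)$ valid for all $m\ge n$. Other approaches appear in~\cite{PW,HS,dP}.

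The unlabelled problem is understood at its two ends. Trees were counted by P\'olya~\cite{Polya} and Otter~\cite{Otter}, and any fixed excess reduces to trees and a finite list of multigraphs. At the other end, Wright~\cite{W71} proved that the number of all unlabelled graphs with $n$ vertices and $m$ edges is asymptotic to $\binom{\binom n2}{m}/n!$ if and only if $\min\{m,\binom n2-m\}/n-\frac12\log n\to\infty$. In that range almost all labelled graphs are connected, so
\begin{equation}\label{dense}
u(n,m)\sim c(n,m)/n!\sim\binom{\binom n2}{m}\Big/n!.
\end{equation}
Wright~\cite{W74} and {\L}uczak~\cite{Luczak} went on to study unlabelled graphs with fewer edges, but a typical such graph is disconnected. We know of no asymptotic formula for $u(n,m)$ when $m-n\to\infty$ and $m=O(n)$; even $u(n,2n)$ appears to have been open. In this range $u(n,m)$ exceeds $c(n,m)/n!$ by an exponential factor, and the main contribution comes from automorphisms that move linearly many vertices.

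Our method is adapted from the analysis of sesqui-type branching processes by Janson, Riordan and Warnke~\cite{JRW}. Their processes have a fertile type and a barren type. They fix the number $f$ of fertile individuals, so that the number of barren ones becomes a sum of $f$ independent variables. They then tilt to a saddle point, with estimates uniform in the offspring law, and sum over $f$ by Laplace's method. We follow this plan with the fixed points of an automorphism as the fertile individuals. In essence these form a connected labelled graph, so the formula of~\cite{BCM} takes the place of the Otter--Dwass formula. The new difficulty is that an automorphism can also move cycles. We control this by a bound on the ways to lift a quotient graph, which holds for every quotient whatever its degrees.

The main result, Theorem~\ref{main}, is stated and proved in Section~\ref{Smain}. Together with~\eqref{dense}, it gives the asymptotics of $u(n,m)$ for all $n<m\le\binom n2-n\log n$. In Section~\ref{Sthreshold} we deduce the analogue of Wright's criterion for connected graphs. Section~\ref{Score} describes how the automorphisms of a random unlabelled connected graph act on its core.

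\begin{remark}
Splitting a rooted unlabelled tree into a tree of fixed points and barren forests is an idea of Panagiotou and Stufler~\cite{PS}; see also~\cite{GJW}. Stufler connected such decompositions with sesqui-type processes~\cite{S17}, and used processes with a barren type to count unlabelled planar graphs~\cite{S26}. Bollob\'as~\cite{Boll} and McKay and Wormald~\cite{MW} bounded the automorphisms of graphs with given degrees, in settings where almost all graphs are asymmetric. Verbitsky and Zhukovskii~\cite{VZ} describe the automorphisms of the core of the labelled random graph $G(n,p)$.
\end{remark}

\subsection{Notation and standard facts}

For power series, $F\preceq G$ means that each coefficient of $F$ is at most the corresponding coefficient of $G$. The letters $C$ and $\eta$ denote positive absolute constants that may change from line to line. Asymptotic statements refer to $n\to\infty$, and are uniform in $k$ unless we say otherwise. We write
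\[
w(f,k):=c(f,f+k)/f!.
\]

Let $A(x)=x+x^2+2x^3+4x^4+\cdots$ count rooted unlabelled trees, and put
\[
D(x):=\exp\Bigl(\sum_{i\ge2}A(x^i)/i\Bigr),\qquad \xi(x):=xD(x).
\]
P\'olya's equation is $A=\xi e^{A}$. The radius of convergence $\rho\approx0.3383$ of $A$ satisfies $A(\rho)=1$ and $\xi(\rho)=1/e$, so $\rho\le1/e$; see~\cite[Section~VII.5]{FS}. Comparison with plane trees gives $A(y)\le(1-\sqrt{1-4y})/2$ for $0\le y\le1/4$. Hence $D$ is analytic for $|x|<1/2$, and
\begin{equation}\label{catalan}
A(y)\le\tfrac54y\qquad\text{for }0\le y\le\tfrac4{25}.
\end{equation}

\section{Connected graphs of given excess}\label{Smain}

Our formula is expressed through one parameter $\lambda$, which is determined by the ratio of the excess to the number of vertices.

\begin{definition}\label{params}
For $\lambda>0$ let
\[
X:=\frac\lambda2\coth\frac\lambda2,\qquad T:=\frac{\lambda}{e^\lambda-1},\qquad
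V:=X\Bigl(1-\frac{\lambda}{\sinh\lambda}\Bigr),\qquad \kappa:=X-1+\frac{(X-1)^2}{V}.
\]
Let $z\in(0,\rho)$ be the solution of $A(z)=T$, and let
\[
\mu:=1+\sum_{i\ge2}z^iA'(z^i),\qquad \sigma^2:=z\frac{d\mu}{dz},\qquad
\nu:=\frac{\lambda(X+1)}2\cdot\frac{A(z^2)}{1-A(z^2)}.
\]
Given $n,k\ge1$, we choose $\lambda$ so that
\begin{equation}\label{saddle}
(X-1)/\mu=k/n.
\end{equation}
\end{definition}

As $\lambda$ increases, $X$ increases from $1$ to $\infty$ while $z$ and $\mu$ decrease. So~\eqref{saddle} has exactly one solution. The constants $\omega_k$ below are those of the labelled formula~\eqref{bcm}. They are positive and tend to $1$ as $k\to\infty$.

\begin{theorem}[The number of unlabelled connected graphs]\label{main}
Uniformly for $1\le k\le n\log n$, with the parameters of Definition~\ref{params},
\begin{equation}\label{formula}
u(n,n+k)\sim\omega_k\,\frac{\mu\,(1-T)\,e^{\nu-\lambda(X+1)/2}}{2\pi n\sqrt{V(\mu^2+\kappa\sigma^2)}}
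\Bigl(\frac{n}{e\lambda\mu}\Bigr)^{k}z^{-n}.
\end{equation}
\end{theorem}

For example, $u(n,2n)\sim c_0\,n^{n-1}\gamma_0^n$, where $c_0$ and $\gamma_0$ can be read off from~\eqref{formula}.

We record some elementary properties of the parameters. We have $X=T+\lambda/2$ and $V=\lambda\,dX/d\lambda$. As $\lambda\to0$, we have $X-1\sim\lambda^2/12$ and $V\sim\lambda^2/6$. As $\lambda\to\infty$, we have $V\sim X$ and $z\sim\lambda e^{-\lambda}$. Thus $\kappa/(X-1)$ extends to a positive continuous function of $X\in[1,\infty]$. Moreover,
\begin{equation}\label{small}
\mu-1=O(z^2),\qquad\sigma^2=O(z^2),\qquad X^2z^2=O(1),
\end{equation}
and $X^2z^2\to0$ as $\lambda\to\infty$. In the range of the theorem, $\lambda\ge\eta n^{-1/2}$, and $\lambda$, $X$ and $\kappa$ are all $O(\log n)$.

The proof has four steps. Section~\ref{Sgf} writes $u(n,n+k)$ as a sum over reduced symmetries and evaluates exactly the part that will dominate. Section~\ref{Sbound} bounds the other part. Section~\ref{Sest} estimates the fertile and barren contributions separately, and Section~\ref{Ssum} adds them up.

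\subsection{A generating function for $u(n,n+k)$}\label{Sgf}

Let $U_k(x):=\sum_nu(n,n+k)x^n$, and let $o_a(\alpha)$ be the number of orbits of $\alpha$ of size $a$. Our first lemma absorbs the moved parts of the pendant trees into vertex weights.

\begin{lemma}\label{Lgf}
For $k\ge0$,
\begin{equation}\label{gf}
U_k(x)=\sum_{(G,\alpha)}\frac{1}{|G|!}\,\xi(x)^{o_1(\alpha)}\prod_{a\ge2}A(x^a)^{o_a(\alpha)},
\end{equation}
where the sum is over reduced symmetries of excess $k$ with vertex set $\{1,\dots,|G|\}$.
\end{lemma}

\begin{proof}
A connected graph of excess $k$ is a core of excess $k$ with a rooted tree at each vertex. By P\'olya's theorem (see~\cite{HP}), $U_k(x)$ is the sum of $\frac1{|G|!}\prod_{a\ge1}A(x^a)^{o_a(\alpha)}$ over all symmetries of cores of excess $k$. Since $A=\xi e^A$, the series $A$ is the exponential generating function of labelled rooted trees, evaluated at $\xi$. So we may replace the weight $A(x)$ of each fixed vertex by a labelled rooted tree of fixed vertices, each of weight $\xi(x)$.

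This produces exactly the symmetries that move only core vertices. These are the reduced symmetries, because an automorphism that moves a vertex outside the core also moves a leaf.
\end{proof}

Number the orbits of $\alpha$ as $1,\dots,f$, and choose a base point in each. This identifies the vertex set with $\bigsqcup_v\mathbb Z/a_v\mathbb Z$, and $\alpha$ with addition of $1$. Hence~\eqref{gf} is an exponential generating function in which the labelled atoms are the orbits. A fixed vertex has weight $\xi(x)$, and an orbit of size $a\ge2$ has weight $A(x^a)/a$.

The \emph{quotient} $Q$ is the simple graph on the orbits in which two distinct orbits are adjacent if some edge joins them. It is connected. A \emph{cluster} is a component $W$ of the subgraph of $Q$ induced by the moved orbits, taken together with the edges of $G$ that meet these orbits.

For orbits $v$ and $v'$, let $d_{vv'}$ be the number of neighbours in $v'$ of a vertex in $v$. Then
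\begin{equation}\label{balance}
a_vd_{vv'}=a_{v'}d_{v'v}.
\end{equation}
Let $d_v:=\sum_{v'}d_{vv'}$, including the term $v'=v$. Let $\delta_v\le d_v$ be the degree of $v$ in $Q$, and let $r_v$ be its number of fixed neighbours. A cluster $W$ meets $\frac12\sum_{v\in W}a_v(d_v+r_v)$ edges of $G$ and $\frac12\sum_{v\in W}(\delta_v+r_v)$ edges of $Q$. So the excess of $G$ minus the excess of $Q$ is the sum, over all clusters, of the integer
\begin{equation}\label{deficiency}
\Delta(W):=\frac12\sum_{v\in W}\bigl(e_v+(a_v-1)r_v\bigr),\qquad
e_v:=(a_v-1)(d_v-2)+(d_v-\delta_v).
\end{equation}
We call $\Delta(W)$ the \emph{deficiency} of $W$. In a reduced symmetry $d_v\ge2$ for every moved orbit, so all terms in~\eqref{deficiency} are non-negative.

\begin{lemma}\label{Lthin}
In a reduced symmetry of excess at least $1$, every cluster has $\Delta(W)\ge1$. Suppose that $\Delta(W)=1$ and that $\alpha$ has a fixed point. Then all orbits in $W$ have size $2$, and $W$ is of one of the following kinds.
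\begin{enumerate}
\item[\textup{(a)}] A \emph{twin path}: two paths between the same two distinct fixed vertices, exchanged by $\alpha$.
\item[\textup{(b)}] A \emph{mirror cycle}: an odd cycle through one fixed vertex, reflected by $\alpha$.
\item[\textup{(c)}] In $Q$, the set $W$ and one fixed vertex span either a cycle, or a cycle with a pendant path ending at that vertex. Each edge of this subgraph lifts to two edges of $G$, and the cluster has no other edges.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha$ has no fixed point, then $W$ is the whole of $Q$. In that case $\Delta(W)=0$ would make $G$ a cycle, of excess $0$. If $\alpha$ has a fixed point, then $r_v>0$ for some $v\in W$, so $\Delta(W)\ge1$. Assume this, and assume $\Delta(W)=1$, so that $\sum e_v\le1$. By~\eqref{balance}, two adjacent orbits that both satisfy $d=\delta$ have the same size.

If $\sum e_v=0$, then $d_v=\delta_v=2$ throughout $W$. So $W$ is a path of orbits of a common size $a$, attached to a fixed vertex at each end, and $2(a-1)=2$. This is case (a) if the two fixed vertices differ, and case (c) otherwise.

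If $\sum e_v=1$, then exactly one edge of $Q$ leaves $W$, and it starts at an orbit of size $2$. All orbits but one, say $v$, have $d=\delta=2$. There are two possibilities for $v$. If $a_v=2$ and $d_v=\delta_v=3$, we are in case (c). Otherwise $d_v=2$ and $\delta_v=1$, and $W$ is a path ending at $v$. If $v$ has a predecessor $v'$ in $W$, then $a_vd_{vv'}=2$ by~\eqref{balance}. Whether or not it has one, it follows that $a_v=2$ and $d_{vv}=1$. This is case (b).
\end{proof}

We call the clusters in (a)--(c) \emph{thin}. Attaching one to a graph raises the excess by $2$, $1$ and $2$, respectively. A path of $i$ orbits of size $2$ has weight $(A(x^2)/2)^i$, and its $i-1$ edges have $2^{i-1}$ lifts. So twin paths with given ends, and mirror cycles at a given vertex, both have generating function
\[
P(x):=\frac{A(x^2)}{2(1-A(x^2))}.
\]
A cluster of kind (c) with $i$ orbits has at most $2i$ shapes, and each shape has at most $2^i$ lifts. So these clusters, at a given vertex, have generating function $\preceq P_1(x):=\sum_{i\ge1}2iA(x^2)^i$.

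A reduced symmetry is \emph{simple} if all its clusters are twin paths or mirror cycles, no two twin paths have the same ends, and no twin path has adjacent ends. Equivalently, it arises from a connected graph of fixed vertices by attaching mirror cycles and replacing some edges by one twin path each. Each such operation raises the excess by one. The contribution of the simple symmetries to~\eqref{gf} is therefore
\begin{equation}\label{simple}
U_k^\circ(x)=\sum_{f\ge1}\sum_{j=0}^{k+1}w(f,k-j)\,\xi(x)^f\,[s^j]\,(1+sP(x))^{f+k-j}e^{fsP(x)},
\end{equation}
where $j$ is the number of clusters.

\subsection{A bound for the remaining symmetries}\label{Sbound}

We now fix a graph $Q$ and count the clusters that could occur in a symmetry with quotient $Q$. A \emph{possible cluster} consists of a connected set $W\subseteq V(Q)$, sizes $a_v\ge2$ for $v\in W$, and an invariant set of edges meeting these orbits. The neighbours of $W$ are taken to be fixed. The edges must project onto the edges of $Q$ that meet $W$, and must give $d_v\ge2$ for all $v\in W$. Edges inside an orbit are allowed. We give a possible cluster the weight
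\[
\prod_{v\in W}\frac{A(x^{a_v})}{a_vx}.
\]
The point of the next lemma is that its bound does not depend on $Q$.

\begin{lemma}\label{Lcluster}
There is an absolute constant $C_1$ with the following property. For every graph $Q$, vertex $v_0$ and integer $i\ge1$, the total weight of the possible clusters of deficiency $i$ containing $v_0$ is
\[
\preceq E_i(x):=\frac{C_1^{\,i+1}}{1-5x/2}.
\]
\end{lemma}

\begin{proof}
Let $x=2/5$. It suffices to find $\zeta\in(0,1/2)$ such that the sum of the weight times $\zeta^{\Delta}$, over all possible clusters containing $v_0$, is at most $42$.

First fix $W$, the sizes $a_v$ and the numbers $d_{vv'}$. The pairs of vertices between two orbits $v,v'\in W$ fall into $g=\gcd(a_v,a_{v'})$ orbits. The number $q$ of these that are used satisfies $d_{vv'}=qa_{v'}/g\ge q$, and likewise $d_{v'v}\ge q$. So the number of choices is
\[
\binom gq\le a_v^{d_{vv'}/2}a_{v'}^{d_{v'v}/2}.
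\]
The edges inside $v$ form a circulant graph, for which there are at most $a_v^{d_{vv}/2}$ choices. The edges to fixed vertices are determined. In total there are at most $\prod_{v\in W}a_v^{d_v/2}$ choices for the edges.

Given $d_v=d$ and $\delta_v=\delta$, there are $\binom d\delta$ ways to write $d$ as a sum of $\delta$ positive numbers $d_{vv'}$ and one non-negative number $d_{vv}$. Also $\Delta\ge\frac12\sum e_v$. The sum that we want is therefore at most $\sum_{W\ni v_0}\prod_{v\in W}\theta(\delta_v)$, where $W$ ranges over connected sets and
\[
\theta(\delta):=\sum_{a\ge2}\frac{A(x^a)}{x}\sum_{d\ge\max\{2,\delta\}}\binom d\delta a^{(d-2)/2}\zeta^{((a-1)(d-2)+d-\delta)/2}.
\]
By~\eqref{catalan}, $\sum_{a\ge2}A(x^a)/x\le\frac54\cdot\frac23=\frac56$. Put $\varepsilon:=\sqrt{2\zeta}$. Since $a\le2^{a-1}$, we obtain
\[
\theta(\delta)\le\frac56\sum_{d\ge\max\{2,\delta\}}\binom d\delta\varepsilon^{2d-\delta-2}.
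\]
The right-hand side is $O(\varepsilon)$ for $\delta\le1$, and equals $\frac56\varepsilon^{\delta-2}(1-\varepsilon^2)^{-\delta-1}$ for $\delta\ge2$. As $\frac56\cdot7<6$, we can fix $\varepsilon$ so small that $\theta(\delta)\,7^{\delta-1}\le6$ for all $\delta\ge0$.

Finally, choose a spanning tree of each $W$, rooted at $v_0$. Consider the subtrees that may hang from a given directed edge with head $v$, each weighted by the product of $\theta(\delta_{v'})$ over its vertices $v'$. By induction on the height, their total weight is at most $\theta(\delta_v)(1+6)^{\delta_v-1}\le6$. At the root this gives the bound $\theta(\delta_{v_0})7^{\delta_{v_0}}\le42$.
\end{proof}

By~\eqref{catalan}, the series $P$ and $P_1$ converge at $2/5$. We enlarge $C_1$ so that $P\preceq E_2$ and $P_1\preceq E_2$.

\begin{lemma}\label{Lrest}
Let $k\ge1$ and $m=n+k$, and put $H(x,s):=(1+sE_1)\exp\bigl(3m\sum_{i\ge2}s^iE_i\bigr)$. Then
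\[
0\le[x^n](U_k-U_k^\circ)\le[x^n]\sum_{f\ge1}\sum_{j=0}^{k+1}w(f,k-j)\,\xi^f\,[s^j]\,e^{2msP}(H-1).
\]
\end{lemma}

\begin{proof}
Take a reduced symmetry of excess $k$ and delete its thin clusters. Whenever two fixed vertices were joined by a twin path, join them by an edge if there is none already. The graph stays connected, and the other clusters are unchanged. Let $Q$ be the new quotient, and suppose that it has $f$ vertices and excess $k-j$. We reconstruct the symmetry from $Q$, with $s$ marking the excess that is added.

Since $x\preceq\xi$, the weight of a moved orbit satisfies $A(x^a)/a\preceq\xi\cdot A(x^a)/(ax)$. So we may give every vertex of $Q$ the weight $\xi$, and give the remaining clusters the weights of Lemma~\ref{Lcluster}. By Lemma~\ref{Lthin}, either all of them have deficiency at least $2$, or there is a single cluster and it is the whole of $Q$. Assign each cluster to its least vertex. The choice of the remaining clusters then contributes a factor
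\[
\preceq(1+sE_1)\exp\Bigl(f\sum_{i\ge2}s^iE_i\Bigr).
\]

Next we restore the thin clusters. Each fixed vertex contributes a factor $\preceq\exp(sP+s^2P_1)$. An edge between fixed vertices is either kept, along with any set of twin paths, or replaced by a non-empty set of twin paths. It therefore contributes
\[
e^{s^2P}+\frac{e^{s^2P}-1}{s}\preceq(1+sP)e^{s^2P}.
\]

Only terms with $f\le n$ affect the coefficient of $x^n$, and for these $Q$ has $f+k-j\le m$ edges. So $[x^n]U_k$ is at most the coefficient of $x^n$ in~\eqref{simple} with a factor $H$ inserted after $[s^j]$. Now subtract~\eqref{simple} and use $(1+sP)^{f+k-j}e^{fsP}\preceq e^{2msP}$.
\end{proof}

\subsection{Estimates for the fertile and barren parts}\label{Sest}

We first state the theorem of Bender, Canfield and McKay~\cite{BCM}. In this statement and in Lemma~\ref{Llabelled} only, $\lambda$ is defined by $X=1+k/f$, with limiting values understood when $k=0$. Let $y:=\tanh(\lambda/2)$, so that $2Xy=\log\frac{1+y}{1-y}$. There are constants $\omega_k>0$ with $\omega_k\to1$ such that, as $f\to\infty$, uniformly for $0\le k\le\binom f2-f$,
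\begin{equation}\label{bcm}
c(f,f+k)\sim\omega_k\binom{\binom f2}{f+k}\Bigl(\frac{2e^{-X}y^{1-X}}{\sqrt{1-y^2}}\Bigr)^{f}e^{b(X)},
\end{equation}
where
\[
b(X):=X(X+1)(1-y)+\log(1-X+Xy)-\tfrac12\log(1-X+Xy^2).
\]
We have $X(1-y)=T$ and $1-X+Xy^2=V/X$. It follows that $b$ extends continuously to $[1,\infty]$, and that
\begin{equation}\label{h}
h(X):=X^{-1/2}e^{-X(X+1)+b(X)}=(1-T)V^{-1/2}e^{-\lambda(X+1)/2}.
\end{equation}
Put
\begin{equation}\label{Phi}
\beta(\lambda):=\frac{\sinh(\lambda/2)}{\lambda/2},\qquad
\Phi(f,k):=\inf_{\lambda'>0}\bigl\{k\log(f/\lambda')+f+f\log\beta(\lambda')\bigr\}.
\end{equation}

\begin{lemma}\label{Llabelled}
For all $f\ge1$ and $k\ge0$ we have $w(f,k)\le Ch(X)e^{\Phi(f,k)}/f$. As $f\to\infty$,
\[
w(f,k)\sim\omega_k\frac{h(X)}{2\pi f}e^{\Phi(f,k)}\qquad\text{uniformly for }0\le k\le f\log^2f.
\]
Moreover, for real $f,k>0$,
\begin{equation}\label{derivs}
\partial_f\Phi=X+\log\beta(\lambda),\qquad\partial_f^2\Phi=-\kappa/f,\qquad\partial_k\Phi=\log(f/\lambda).
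\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda\beta'/\beta=X-1$ is increasing, the infimum in~\eqref{Phi} is attained at $\lambda'=\lambda$. This gives the two first derivatives. The second derivative follows from $f\,\partial_fX=-(X-1)$ and $d\log\beta/dX=(X-1)/V$.

Write $q=f+k$. As $q\ge f$, we have
\[
\binom{\binom f2}{q}\le\frac{(f^2/2)^q}{q!}e^{-X-X^2},
\]
with asymptotic equality when $X^3=o(f)$. Insert this in~\eqref{bcm}, apply Stirling's formula, and use $2Xy=\lambda$ and $X\sqrt{1-y^2}=1/\beta(\lambda)$. Both estimates follow. Bounded $f$ gives only finitely many cases with $w(f,k)\ne0$.
\end{proof}

From now on $1\le k\le n\log n$, $m=n+k$, $n$ is large, and the parameters are those of Definition~\ref{params}. Put
\[
f_*:=n/\mu,\qquad t:=\lambda/f_*.
\]
The number $f_*$ will be the typical number of fixed vertices. By~\eqref{saddle}, $X=1+k/f_*$. The equation $A(z)=T$ gives
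\begin{equation}\label{tilt}
\xi(z)=Te^{-T}=e^{-X}/\beta(\lambda),\qquad\text{so that}\qquad\partial_f\Phi(f_*,k)=-\log\xi(z).
\end{equation}
We normalise the labelled counts by setting
\begin{equation}\label{Lambda}
\Lambda:=\omega_k\frac{h(X)}{2\pi f_*}e^{\Phi(f_*,k)}\xi(z)^{f_*}=\omega_k\frac{h(X)}{2\pi f_*}(et)^{-k},
\qquad\bar w(f,j):=\frac{w(f,k-j)\,\xi(z)^f}{t^j\Lambda}.
\end{equation}

\begin{lemma}\label{Lfertile}
\begin{enumerate}
\item[\textup{(i)}] For $1\le f\le n$ and $0\le j\le k+1$, we have $\bar w(f,j)\le C^{j+1}(n/f)^3$.
\item[\textup{(ii)}] Suppose that $j=0$, or that $j$ is fixed and $k=\Theta(n)$. Then, uniformly for $|f-f_*|\le n^{0.6}$,
\[
\bar w(f,j)=e^{-\kappa(f-f_*)^2/(2f_*)}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $j\le k$, and write $p=f/f_*$. Take $\lambda'=\lambda$ in~\eqref{Phi}. Since $e\beta(\lambda)\xi(z)=e^{-k/f_*}$, we get
\[
e^{\Phi(f,k-j)}\xi(z)^ft^{-j}\le t^{-k}p^{k-j}e^{-kp}\le t^{-k}(pe^{-p})^{k-j}\le(et)^{-k}e^j.
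\]
Let $X':=1+(k-j)/f$. As $f\le n$, we have $X-X'\le(\mu-1)k/n+j/n$. So~\eqref{h} and~\eqref{small} give
\[
h(X')/h(X)\le C\exp\bigl(4X\max\{X-X',0\}\bigr)\le Ce^j.
\]
The claim for $j\le k$ now follows from Lemma~\ref{Llabelled}.

For $j=k+1$, Cayley's formula gives $w(f,-1)\le e^ff^{-5/2}$. Also $\xi(z)\le1/e$ and $t^{-1}\le Cn^{3/2}$. Hence $\bar w(f,k+1)\le C(n/f)^{5/2}e^k/h(X)$. This suffices, because $X^2\le k+2$ and so $1/h(X)\le C^{k+1}$.

(ii): In this range $k/f=(X-1)(1+O(n^{-0.4}))$. Since $X=O(\log n)$, the values of $h$ and $\kappa$ at $1+k/f$ are asymptotic to their values at $X$. By Lemma~\ref{Llabelled}, \eqref{tilt} and Taylor's theorem,
\[
\bar w(f,0)=(1+o(1))\exp\Bigl(-(1+o(1))\frac{\kappa(f-f_*)^2}{2f_*}\Bigr),
\]
which gives the claim for $j=0$. If $j$ is fixed and $k=\Theta(n)$, then $\omega_{k-j}\sim\omega_k$, and~\eqref{derivs} gives $\Phi(f,k-j)-\Phi(f,k)=j\log t+o(1)$. Hence $\bar w(f,j)\sim\bar w(f,0)$.
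\end{proof}

We turn to the barren vertices. Let $Z_1,Z_2,\dots$ be independent, each with probability generating function $D(zv)/D(z)$, and let $S_f:=\sum_{i\le f}(1+Z_i)$. The summands have mean $\mu$ and variance $\sigma^2$, and
\begin{equation}\label{coef}
[x^N]\xi(x)^f=\xi(z)^fz^{-N}\P(S_f=N).
\end{equation}
The following estimates must remain valid as $z\to0$, when the law of $Z_i$ degenerates. Part (iii) is a uniform version of the supercritical sequence schema of~\cite{FS}.

\begin{lemma}\label{Lbarren}
The following hold uniformly for $z\in[0,\rho]$.
\begin{enumerate}
\item[\textup{(i)}] $\sum_{f\ge1}(N/f)^3\P(S_f=N)\le C$ for all $N\ge1$.
\item[\textup{(ii)}] The terms of this sum with $|f-N/\mu|>N^{0.55}$ contribute $o(1)$ as $N\to\infty$.
\item[\textup{(iii)}] As $N\to\infty$, uniformly for real $\theta$ with $|\theta|\le N^{-0.4}$,
\[
\sum_f\P(S_f=N)e^{\ii\theta(f-N/\mu)}=\frac1\mu\exp\Bigl(-\frac{N\sigma^2\theta^2}{2\mu^3}\Bigr)+o(1).
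\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(v):=vD(zv)/D(z)$. This is analytic for $|v|<e/2$ and depends continuously on $z\in[0,\rho]$. So the $Z_i$ have a uniformly bounded exponential moment, and Chernoff's bound gives
\[
\P(S_f=N)\le2e^{-\eta(N-\mu f)^2/N}\qquad\text{for }1\le f\le N.
\]
This proves (ii). The events $\{S_f=N\}$ are disjoint, so (i) follows as well.

For (iii), note that $\sum_f\P(S_f=N)e^{\ii\theta f}=[v^N](1-e^{\ii\theta}g(v))^{-1}$. The coefficient of $v$ in $g$ is positive, so the only zero of $1-g$ in $|v|\le1$ is $v=1$. This zero is simple, since $g'(1)=\mu\ge1$. By compactness and Rouch\'e's theorem, there are $r>1$ and $\theta_0>0$, independent of $z$, with the following property. For $|\theta|\le\theta_0$, the function $1-e^{\ii\theta}g$ has exactly one zero $e^{\psi}$ in $|v|\le r$, and is bounded away from zero on $|v|=r$.

The equation $\log g(e^\psi)=-\ii\theta$ gives
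\[
\psi=-\frac{\ii\theta}\mu+\frac{\sigma^2\theta^2}{2\mu^3}+O(|\theta|^3).
\]
By the residue theorem, the coefficient of $v^N$ is $(\mu^{-1}+O(|\theta|))e^{-N\psi}+O(r^{-N})$. Since $N|\theta|^3\to0$, the claim follows.
\end{proof}

\subsection{Summing over the fixed points: proof of Theorem~\ref{main}}\label{Ssum}

Let $B:=(\mu^2+\kappa\sigma^2)^{-1/2}$. By~\eqref{small}, $B=\Theta(1)$ and $\nu=O(1)$. In view of~\eqref{h} and~\eqref{Lambda}, the theorem states that
\begin{equation}\label{goal}
u(n,n+k)\sim\Lambda z^{-n}Be^\nu.
\end{equation}
It is enough to prove this along sequences $(n,k)$ on which $\lambda$ converges in $[0,\infty]$.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the sum over $f$. For $0\le l<n$ let
\[
\Sigma(j,l):=\sum_{f\ge1}\bar w(f,j)\P(S_f=n-l),
\]
and let $\Sigma(j,l):=0$ for $l\ge n$. Fix $\gamma:=1.05$, so that $\gamma z\le\gamma/e<2/5$. Since $n/(n-l)\le l+1$, Lemmas~\ref{Lfertile}(i) and~\ref{Lbarren}(i) give
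\begin{equation}\label{dom}
\Sigma(j,l)\le C^{j+1}(l+1)^3\le C_2^{\,j+1}\gamma^l
\end{equation}
for an absolute constant $C_2$.

Now let $l$ be fixed, and let $j$ be as in Lemma~\ref{Lfertile}(ii). By that lemma and Lemma~\ref{Lbarren}(ii), replacing $\bar w(f,j)$ by $e^{-\kappa(f-f_*)^2/(2f_*)}$ changes $\Sigma(j,l)$ by $o(1)$. This function equals $\E e^{\ii\theta(f-f_*)}$, where $\theta=\sqrt{\kappa/f_*}\,\mathcal N$ and $\mathcal N$ is a standard normal variable. As $\kappa=O(\log n)$, we have $|\theta|\le n^{-0.4}$ with probability $1-o(1)$. So Lemma~\ref{Lbarren}(iii) yields
\begin{equation}\label{limit}
\Sigma(j,l)=\frac1\mu\,\E\exp\Bigl(-\frac{\kappa\sigma^2\mathcal N^2}{2\mu^2}\Bigr)+o(1)=B+o(1).
\end{equation}

Next we dispose of the symmetries that are not simple. By Lemma~\ref{Lrest}, \eqref{coef} and~\eqref{dom},
\begin{align*}
\frac{z^n}\Lambda[x^n](U_k-U_k^\circ)
&\le\sum_{j,l}\Sigma(j,l)\,t^jz^l\,[x^ls^j]\,e^{2msP}(H-1)\\
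&\le C_2\,e^{2C_2mtP(\gamma z)}\bigl(H(\gamma z,C_2t)-1\bigr).
\end{align*}
Here $mtP(\gamma z)=O(\lambda Xz^2)=O(1)$ by~\eqref{small}. Also $\log H(\gamma z,C_2t)=O(t+mt^2)=O((\log n)^3/n)$. Hence
\begin{equation}\label{negligible}
[x^n](U_k-U_k^\circ)=o(\Lambda z^{-n}).
\end{equation}

It remains to evaluate the simple symmetries. By~\eqref{simple} and~\eqref{coef}, those with $j$ clusters contribute $\Lambda z^{-n}Y_j$ to $u(n,n+k)$, where
\[
Y_j:=\sum_{l,f}\bar w(f,j)\,\P(S_f=n-l)\,t^jz^l\,[x^ls^j]\,(1+sP)^{f+k-j}e^{fsP}.
\]
We have $Y_0=\Sigma(0,0)=B+o(1)$. By~\eqref{dom},
\begin{equation}\label{Yj}
Y_j\le C_2\frac{(2C_2mtP(\gamma z))^j}{j!}\le C_2\frac{(C\lambda Xz^2)^j}{j!}.
\end{equation}

If $\lambda\to0$ or $\lambda\to\infty$, then $\lambda Xz^2\to0$. Thus $\sum_{j\ge1}Y_j\to0$ and $\nu\to0$, which proves~\eqref{goal} in these cases.

Otherwise $k=\Theta(n)$. For fixed $j$ and $f\sim f_*$,
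\[
t^j[s^j](1+sP)^{f+k-j}e^{fsP}=(1+o(1))\frac{(t(2f_*+k))^j}{j!}P^j,
\]
and $t(2f_*+k)=\lambda(X+1)$. Values of $f$ with $|f-f_*|>n^{0.6}$ are negligible, as before. We apply~\eqref{limit} for each fixed $l$, and use~\eqref{dom} and dominated convergence to sum over $l$. Since $\lambda(X+1)P(z)=\nu$, this gives
\begin{equation}\label{poisson}
Y_j=B\nu^j/j!+o(1)\qquad\text{for each fixed }j.
\end{equation}
By~\eqref{Yj} we may also sum over $j$. Hence $\sum_jY_j=Be^\nu+o(1)$, and together with~\eqref{negligible} this proves~\eqref{goal}.
\end{proof}

Note that~\eqref{poisson} holds in all three cases.

\section{Application to the comparison with labelled graphs}\label{Sthreshold}

Wright's threshold $\frac12n\log n$ is caused by pairs of isolated vertices. A connected graph has no isolated vertices, and the last symmetries to disappear exchange two leaves with a common neighbour. The next result shows that the threshold is then about half as large.

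\begin{theorem}[Threshold for connected graphs]\label{threshold}
Let $n<m\le\frac12\binom n2$, and put
\[
\tau:=4m/n-\log n-2\log\log n.
\]
Then $u(n,m)\sim c(n,m)/n!$ if and only if $\tau\to\infty$. If $\tau\to\tau_0\in\mathbb R$, then
\[
\frac{n!\,u(n,m)}{c(n,m)}\to\exp\bigl(e^{-\tau_0}/8\bigr).
\]
\end{theorem}

\begin{proof}
By~\eqref{dense} we may assume that $k=m-n\le n\log n$. From~\eqref{goal}, \eqref{tilt}, \eqref{Lambda} and Lemma~\ref{Llabelled},
\[
\frac{n!\,u(n,m)}{c(n,m)}\sim\mu Be^\nu\frac{h(X)}{h(m/n)}D(z)^ne^{R},
\]
where
\[
R:=\Phi(f_*,k)+(n-f_*)\,\partial_f\Phi(f_*,k)-\Phi(n,k).
\]
We have $n-f_*=O(nz^2)$, so~\eqref{derivs} gives $0\le R=O(Xnz^4)$. Also $X-m/n=O(Xz^2)$. Hence the factor in front of $D(z)^n$ is $\Theta(1)$, and it tends to $1$ if $\lambda\to\infty$.

If $\lambda$ stays bounded, then $\tau\to-\infty$ and the ratio is exponentially large. If $\lambda\to\infty$, then $\log D(z)\sim z^2/2$, $z\sim\lambda e^{-\lambda}$ and $\lambda=2m/n+o(1)$. Therefore
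\[
\log\frac{n!\,u(n,m)}{c(n,m)}=(2+o(1))\frac{m^2}{n}e^{-4m/n}+o(1).
\]
The function $m^2e^{-4m/n}$ is decreasing for $m\ge n$, so both assertions follow.
\end{proof}

\section{The automorphisms of the core}\label{Score}

Let $G$ be chosen uniformly from the $u(n,n+k)$ isomorphism classes, and let $\Gamma$ be the group of permutations of its core induced by automorphisms of $G$. Our last result explains the factor $e^\nu$ in~\eqref{formula}.

\begin{theorem}[The group induced on the core]\label{core}
Let $1\le k\le n\log n$. With probability $1-o(1)$, the group $\Gamma$ is isomorphic to $(\mathbb Z/2\mathbb Z)^L$ for some $L\ge0$. The total variation distance between the law of $\log_2|\Gamma|$ and the Poisson law with mean $2\nu$ tends to $0$. In particular, $\Gamma$ is trivial with probability $e^{-2\nu}+o(1)$, and this tends to $1$ if and only if $\min\{k/n,n/k\}\to0$.
\end{theorem}

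\begin{proof}
Given $G$, choose $\alpha$ uniformly from $\Gamma$. The group $\Gamma$ is the stabiliser, in the automorphism group of the core, of the assignment of rooted trees to core vertices. So, by the orbit-counting lemma behind~\eqref{gf}, the probability of any event determined by the core and $\alpha$ is the share of the corresponding symmetries in $[x^n]U_k$. Being simple is such an event, and the number $J$ of clusters is also determined by the core and $\alpha$. By~\eqref{negligible} and~\eqref{poisson}, $\alpha$ is simple with probability $1-o(1)$, and $J$ is asymptotically Poisson with mean $\nu$.

By Markov's inequality, with probability $1-o(1)$ more than three quarters of the elements of $\Gamma$ are simple. Assume that this holds. Each simple element $\alpha$ satisfies $\alpha^2=1$. For more than half of all $\alpha'\in\Gamma$, both $\alpha'$ and $\alpha\alpha'$ are simple, and then $\alpha'$ commutes with $\alpha$. So every simple element is central. The simple elements generate $\Gamma$, which is therefore abelian.

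Call a simple element with exactly one cluster a \emph{move}. The restriction of a simple element to one of its clusters is a move, so the moves generate $\Gamma$. Since $k\ge1$, the core is a subdivision of a multigraph with minimum degree at least $3$. A move either reflects a subdivided loop or exchanges two subdivided parallel edges that are not loops. Two distinct moves with overlapping supports would thus be exchanges that share one edge, and these do not commute. So the moves have disjoint supports. If there are $L$ of them, then $\Gamma\cong(\mathbb Z/2\mathbb Z)^L$, and the conditional law of $J$ is binomial with parameters $L$ and $1/2$.

Set $L=0$ on the exceptional event. For $0\le y\le1$ we obtain
\[
\E\Bigl(\frac{1+y}2\Bigr)^L=\E y^J+o(1)=e^{\nu(y-1)}+o(1).
\]
That is, $\E v^L=e^{2\nu(v-1)}+o(1)$ for $\frac12\le v\le1$. Since $\nu$ is bounded, the Poisson limit follows by passing to subsequences on which $\nu$ converges. Finally, $\nu$ is a positive continuous function of $\lambda$ that tends to $0$ as $\lambda\to0$ and as $\lambda\to\infty$. This gives the last assertion.
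\end{proof}

\end{document}
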